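\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A closed formula for the momentum distribution of weakly interacting 1D Bose gases beyond the classical field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the equilibrium momentum distribution of the Lieb-Liniger gas across the quasi-condensation crossover. The classical field theory has there a relative error of order $t^{-1/6}$, where $t$ is the reduced temperature, which confines it to $t\gtrsim10^6$. We integrate out the quantum fluctuations to two loops and obtain a weighted sum of Bose distributions, plus an explicit term that carries the $1/p^4$ tail. The weights and gaps are those of a single two-dimensional anharmonic oscillator with explicit coefficients. The relative error on the central peak is of order $t^{-7/6}$, and the absolute error on the occupation numbers is of order $t^{-5/6}$ at all momenta. The formula joins the Bogoliubov theory on one side of the crossover and the ideal Bose gas on the other. Its accuracy requires $t\gg1$ instead of $t^{1/6}\gg1$, a condition that atom-chip experiments meet.
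\end{abstract}

\maketitle

\section{Introduction}

The momentum distribution measures the phase coherence of a Bose gas, and in one dimension (1D) it is also a sensitive thermometer. The thermodynamics of 1D bosons with contact interactions is known exactly~\cite{LL,YY}, as are the $1/p^4$ tail~\cite{Olshanii} and integral equations for the correlation lengths~\cite{Patu}. The full distribution at finite temperature is usually obtained numerically, by quantum Monte Carlo (QMC) methods~\cite{Jacqmin,Xu,DeRosi} or by sampling form factors~\cite{Senese}. For weak interactions, analytic expressions exist in the ideal gas and quasi-condensate~\cite{Mora} regimes. The crossover between them is not perturbative, and is described by the classical field theory~\cite{Scalapino,Castin,Bouchoule}.

Jacqmin {\it et al.}~\cite{Jacqmin} showed that this theory needs $t^{1/6}\gg1$, or in practice $t\gtrsim10^6$, where $t$ is the reduced temperature. Their samples had $t=76$ and $t=840$, so they analysed them with QMC calculations. The closest later work is that of Bastianello, Arzamasovs and Gangardt~\cite{Bastianello}. They integrate out the non-zero Matsubara modes, in an expansion ordered by the number of propagators of these modes, and apply it to the one-body density matrix. The first order shifts the chemical potential. The power counting below shows that it leaves a relative error $t^{-1/2}$, and that a second order would leave $t^{-2/3}$.

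In this work we reduce the relative error to $t^{-7/6}$, with a closed formula that covers all momenta. We use the idea of Ref.~\cite{Bastianello}, organised as in the dimensional reduction of hot field theories and of 3D Bose gases~\cite{Braaten,Arnold}. To our knowledge, the complete two-loop action and the resulting expression for the momentum distribution are new. The derivation is an asymptotic expansion controlled by power counting, at the level of rigour usual for effective field theories. The quoted errors are the orders of the first omitted terms, not mathematical bounds.

Section~\ref{sec.theory} states the result and its domain of validity, and Sec.~\ref{sec.derivation} derives it. In Sec.~\ref{sec.sides} we follow it on both sides of the crossover and compare it with known limits. Section~\ref{sec.conclusions} concludes.

\section{Theoretical predictions}
\label{sec.theory}

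\subsection{Model Hamiltonian and relevant scales}

We set $\hbar=2m=k_B=1$ and $\beta=1/T$, and write the coupling constant as $g=2c>0$. The Hamiltonian is
\begin{equation}
\hat H=\int dz\left[\partial_z\hat\Psi^\dagger\partial_z\hat\Psi+c\,\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi-\mu\hat\Psi^\dagger\hat\Psi\right].
\end{equation}
The parameters of Ref.~\cite{Jacqmin} are $\gamma=c/\rho$ and $t=T/c^2$, where $\rho$ is the density. We work in the thermodynamic limit and normalise the momentum distribution by $\int n(k)\,dk/2\pi=\rho$. We define
\begin{equation}
u=cT,\qquad \kappa=u^{1/3},\qquad \epsilon=\kappa/\sqrt T=t^{-1/6}.
\end{equation}
The crossover is the region $|\mu|\lesssim\kappa^2$, where $\gamma\sim\gamma_{co}=t^{-2/3}$. There the peak of $n(k)$ has a width of order $\kappa$ and a height of order $\epsilon^{-2}$.

Let $\omega_l=2\pi lT$ be the Matsubara frequencies. Writing the field as $\sqrt T\sum_l\psi_l(z)e^{-i\omega_l\tau}$, the action is the integral over $z$ of
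\begin{equation}
\sum_l\bar\psi_l(-i\omega_l-\partial_z^2-\mu)\psi_l+u\!\!\sum_{l_1+l_2=l_3+l_4}\!\!\bar\psi_{l_1}\bar\psi_{l_2}\psi_{l_3}\psi_{l_4}.
\label{eq.action}
\end{equation}
If $G_l(k)$ is the exact propagator of $\psi_l$, then
\begin{equation}
n(k)=T\sum_lG_l(k)\,e^{i\omega_l0^+}.
\label{eq.nG}
\end{equation}

\subsection{Classical field theory}

The classical field theory keeps only $\phi=\psi_0$. Its Lagrangian is $|\phi'|^2-\mu X+uX^2$, with $X=|\phi|^2$. Regarding $z$ as an imaginary time, one obtains a quantum particle in the complex $\phi$ plane, with Hamiltonian $-\nabla^2/4-\mu X+uX^2$~\cite{Scalapino,Castin}. The momentum distribution is then a sum of Lorentzians, one for each level of angular momentum 1. The result below has the same structure and needs the same numerical effort.

\subsection{Momentum distribution with quantum corrections}

Let $n_B(E)=1/(e^{\beta E}-1)$ and
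\begin{equation}
s_q=\frac{\zeta(q/2)}{\sqrt2\,(2\pi T)^{q/2}},\qquad M_l=\sqrt{A-i\omega_l}.
\end{equation}
Numerically, $s_qT^{q/2}=-0.4120$, $0.1173$, $0.00959$ and $0.00128$ for $q=1,3,5,7$. The non-zero modes of an ideal gas with chemical potential $-A$ have the density $Th(A)$, where
\begin{align}
h(A)&=s_1+\sum_{l\ne0}\left[\frac1{2M_l}-\frac1{2\sqrt{-i\omega_l}}\right]\nonumber\\
&=s_1+\tfrac12s_3A-\tfrac38s_5A^2+\dots
\end{align}
For $A>0$, $Th(A)$ is the ideal gas density $\rho_0(A)$ minus its classical part $T/(2\sqrt A)$. The function $h$ is regular at $A=0$.

Let $A_0$ solve $A_0=-\mu+4u\,h(A_0)$, and set
\begin{align}
r&=A_0+c^2/6,\label{eq.r}\\
U&=u\left(1+2us_3-5us_5A_0+4u^2s_3^2\right),\label{eq.U}\\
Z&=1-\frac{\mathcal T}{2\pi^3t},\label{eq.Z}
\end{align}
where $\mathcal T=\sum_{l,l'\ge1}(ll')^{-1/2}(l+l')^{-2}\simeq1.0015$~\cite{Tvalue}. Consider the oscillator
\begin{equation}
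\hat K=-\frac14\nabla^2+rX+\frac{UX^2}{1+4u^2s_5X}.
\label{eq.K}
\end{equation}
Let $|0\rangle$ be its ground state, of energy $e_0$, and $|j\rangle$, $j\ge1$, its states of angular momentum 1, of energies $e_j$. Define
\begin{equation}
\kappa_j=e_j-e_0-u^2s_5,\qquad w_j=\frac{2\kappa_j}{Z}\,|\langle j|\phi|0\rangle|^2.
\label{eq.w}
\end{equation}
Our main result is
\begin{equation}
\boxed{\;n(k)=\sum_{j\ge1}w_j\,n_B(k^2+\kappa_j^2)+R(k)+\delta n(k)\;}
\label{eq.main}
\end{equation}
where $\delta n$ is the error and
\begin{equation}
R=\frac{E}{2\Omega}\coth\frac{\beta\Omega}2-\frac{1+n_B(E-b)+n_B(E+b)}2.
\label{eq.R}
\end{equation}
Here $E=k^2+\Delta$, $\Omega^2=E^2-b^2$, and
\begin{equation}
\Delta=4c\rho-\mu,\qquad b=2c\rho\sqrt{g_2}.
\end{equation}
The function $R$ is real, and regular at $E=b$ [see Eq.~(\ref{eq.Rsum})]. The density $\rho$ and the local pair correlation $g_2$ are known exactly from the Yang-Yang equation~\cite{YY,Kheruntsyan}. With these values $R\simeq c^2\rho^2g_2/k^4$ at large $k$, which is the exact tail~\cite{Olshanii}. Otherwise, the oscillator values $\Delta\simeq A_0+4u\langle X\rangle$ and $b^2\simeq4u^2\langle X^2\rangle$ suffice for the accuracy stated next.

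\subsection{Validity at the quasi-condensation crossover}

For $t\to\infty$ at fixed $\gamma/\gamma_{co}$, we find
\begin{align}
\delta n(k)&=O(t^{-5/6})\quad\text{for all }k,\label{eq.abs}\\
\delta n(k)/n(k)&=O(t^{-7/6})\quad\text{for }|k|\lesssim\kappa.\label{eq.rel}
\end{align}
The width of the peak therefore has a relative error $O(t^{-7/6})$. More generally, with $\theta=c\rho/T=1/(\gamma t)$,
\begin{equation}
\delta n(k)=O\!\left(t^{-1/2}\,\theta\,[1+\theta\,n(k)]\right)
\label{eq.err}
\end{equation}
for $t^{-1}\lesssim\gamma\lesssim t^{-1/2}$. This range extends from the quasi-condensate with $\mu\sim T$ to the onset of degeneracy.

The term $s_1$ alone shows that the criterion of Ref.~\cite{Jacqmin} is sharp for the uncorrected theory. It amounts to evaluating the classical peak at the density $\rho+0.412\sqrt T$, a change of 13\% at $t=1000$ and $\gamma=\gamma_{co}$.

The requirement $t^{1/6}\gtrsim10$ of Ref.~\cite{Jacqmin} is now replaced by $t^{7/6}\gtrsim10$, that is $t\gtrsim7$. For $t=76$ and $t=840$, the parameter $t^{-1/6}$ equals $0.49$ and $0.33$, whereas $t^{-7/6}$ equals $6\times10^{-3}$ and $4\times10^{-4}$. These figures indicate orders of magnitude, since they leave out prefactors.

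\subsection{Local density approximation}

In a shallow trap $V(z)$, the momentum distribution is the integral over $z$ of Eq.~(\ref{eq.main}) at the chemical potential $\mu-V(z)$. If the centre is near the crossover, Eq.~(\ref{eq.err}) gives $\delta n=O(t^{-5/6})$ throughout the degenerate part of the cloud. In the dilute wings one uses $n_B(k^2+\Delta)$, whose error is $O(1/t)$. A single formula thus replaces the matching of the ideal gas and classical field theories, which reproduces the width to about 20\% at $t=1000$~\cite{Jacqmin}.

\section{Derivation}
\label{sec.derivation}

In this section $|\mu|\lesssim\kappa^2$, so that $X\sim1/\kappa$.

\subsection{Separation of scales}
\label{sec.counting}

We call soft the modes with $l=0$ and $|k|\ll\sqrt T$, and hard all the others. Hard modes propagate over distances of order $T^{-1/2}$. Integrating them out gives a local Lagrangian for the soft field $\phi$. Its coefficients are one-particle irreducible diagrams expanded in the external momenta and in the mass. They are regular in $\mu$, so they may be determined at $\mu<0$ and used throughout the crossover.

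The propagator at mass $A$ is $D_l(z)=e^{-M_l|z|}/(2M_l)$. We separate the two scales by dimensional regularisation~\cite{Braaten,Beneke}. The part $\cosh(M_0z)/(2M_0)$ of $D_0$ is then reproduced by the soft theory. The remainder, $-|z|/2+O(A)$, must be kept in the hard diagrams. We sum the hard tadpoles from the start, which replaces $-\mu$ by $A_0$.

Consider a term with $2p$ fields, $2d$ derivatives and $i$ powers of $A_0$, produced by $L$ hard loops. It is proportional to $u^{p+L-1}$, and dimensional analysis fixes the power of $T$. Relative to the classical Lagrangian, its size is
\begin{equation}
\epsilon^{\,3L+2(p+d+i)-4}.
\label{eq.count}
\end{equation}
To reach an error $\epsilon^7$, we need the one-loop terms with $p+d+i\le3$ and the two-loop terms with $p+d+i\le2$. The latter are $X$, $A_0X$, $X^2$ and $|\phi'|^2$. No expansion is made in the interaction between soft modes.

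\subsection{One-loop terms}

The part of Eq.~(\ref{eq.action}) that is quadratic in the hard fields $\chi_l$ is
\begin{equation}
\sum_l\left[\bar\chi_l(-i\omega_l-\partial_z^2+A)\chi_l+\tfrac12(B\bar\chi_l\bar\chi_{-l}+{\rm c.c.})\right],
\label{eq.quad}
\end{equation}
with $A=A_0+4uX$ and $B=2u\phi^2$. For uniform $A$ and $B=0$, the Gaussian integral gives $\Phi(A)$, where $\Phi'=h$. A modulation $\delta A_k$ and the field $B_k$ add $-\frac12\Pi_n|\delta A_k|^2-\frac12\Pi_a|B_k|^2$, where $\Pi_n$ and $\Pi_a$ are the Fourier transforms of $\sum_{l\neq0}D_l^2$ and $\sum_{l\neq0}D_lD_{-l}$:
\begin{align}
\Pi_n&=\sum_{l\ne0}\frac1{M_l(k^2+4M_l^2)}\nonumber\\
&=-\tfrac12s_3+\tfrac34s_5A+\tfrac18s_5k^2+\dots,\\
\Pi_a&=\sum_{l\ne0}\frac{M_l+M_{-l}}{2M_lM_{-l}\,[k^2+(M_l+M_{-l})^2]}\nonumber\\
&=s_3-\tfrac12s_5(A+k^2)+\dots
\end{align}
We used $\sum_{l\ne0}M_l^{-q}=-2s_q$ at $A=0$, for $q=3,5$. The one-loop Lagrangian is thus
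\begin{equation}
\Phi(A)-\tfrac12s_3|B|^2+\tfrac14s_5\left(A|B|^2+|B'|^2-\tfrac14A'^2\right).
\label{eq.L1}
\end{equation}
Its term linear in $X$ is the tadpole already included in $A_0$. The gradients combine as $|B'|^2-A'^2/4=16u^2J^2$, where $J={\rm Im}\,\bar\phi\phi'$ is the current. The remaining field-dependent terms are
\begin{equation}
(2u^2s_3-5u^2s_5A_0)X^2-4u^3s_5X^3+4u^2s_5J^2.
\label{eq.oneloop}
\end{equation}

\subsection{Field renormalisation}

The cubic vertex $2u(\bar\phi\bar\chi\chi\chi+{\rm c.c.})$ produces the only momentum-dependent two-loop self-energy, $-8u^2I(k)$, with
\begin{equation}
I(k)=\sum_{l_1+l_2=l_3}\int dz\,e^{ikz}D_{l_1}D_{l_2}D_{l_3}.
\end{equation}
The coefficient of $|\phi'|^2$ is $Z=1-8u^2I_1$, where $I_1$ is the coefficient of $k^2$ in the hard part of $I$ at $A=0$.

Write $M_i$ for $M_{l_i}$, and take first all $l_i\ne0$. These terms give the absolutely convergent sum
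\[
I_1^{(a)}=-\sum\frac1{4M_1M_2M_3(M_1+M_2+M_3)^3}.
\]
Since $M_3^2=M_1^2+M_2^2$, one has
\begin{equation}
\frac1{M_1+M_2+M_3}=\frac{M_1+M_2-M_3}{2M_1M_2}.
\label{eq.identity}
\end{equation}
Expanding the cube and using the symmetry $1\leftrightarrow2$ gives $I_1^{(a)}=-(8S_1+12S_2-6S_3)/32$, where
\begin{align}
S_1&=\sum\frac1{M_2^4}\left(\frac1{M_1M_3}-\frac1{M_1^2}\right)=-\frac{2\mathcal T}{(2\pi T)^3},\nonumber\\
S_2&=\sum\frac1{M_1^2M_2^3M_3}=2s_3^2,\label{eq.S}\\
S_3&=\sum\frac1{M_1^3M_2^3}=4s_3^2-\frac{2\zeta(3)}{(2\pi T)^3}.\nonumber
\end{align}
In $S_1$, the terms that are odd under the reversal of all frequencies cancel. Only $1/(M_2^4M_1M_3)$ with $l_1l_3<0$ survives, and it gives $\mathcal T$. In $S_2$, we write $M_1^2=M_3^2-M_2^2$ and symmetrise in $2\leftrightarrow3$. The summand becomes $1/(2M_2^3M_3^3)$, and the excluded terms $l_2=l_3$ sum to zero. In $S_3$, the term with $\zeta(3)$ removes $l_1=-l_2$. Hence $I_1^{(a)}=[\mathcal T/2-3\zeta(3)/8]/(2\pi T)^3$.

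We now add the terms with one line of zero frequency, replacing $D_0$ by $-|z|/2$. Those with $l_1=0$ or $l_2=0$ are odd in the remaining frequency and cancel. Those with $l_3=0$ give
\[
\sum_{l\ne0}\int dz\,\frac{|z|^3}4\,\frac{e^{-\sqrt{2|\omega_l|}\,|z|}}{4|\omega_l|}=\frac{3\zeta(3)}{8(2\pi T)^3}.
\]
The total is $I_1=\mathcal T/[2(2\pi T)^3]$, which is Eq.~(\ref{eq.Z}).

\subsection{Two-loop potential}

After the rescaling $\phi\to\phi/\sqrt Z$, the Lagrangian is
\begin{equation}
|\phi'|^2+rX+UX^2-4u^3s_5X^3+4u^2s_5J^2,
\label{eq.Leff}
\end{equation}
with
\begin{align*}
r&=A_0+r_2+r_2'A_0,\\
U&=u+2u^2s_3-5u^2s_5A_0+u_2.
\end{align*}
The two-loop constants $r_2,r_2'\propto u^2$ and $u_2\propto u^3$ remain to be found. The frequency sum for $r_2$ is only conditionally convergent. We avoid this ambiguity by matching the pressure $P$ to its exact value at $\mu<0$, through order $c^3$.

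{\it Exact pressure.} In this subsection $\int$ means $\int dk/2\pi$. The Yang-Yang equation~\cite{YY} can be written
\begin{equation}
\ell=-\ln\left[1-e^{-\beta(k^2-\mu)-y}\right],\quad y=(1-e^{-c|\partial_k|})\ell,
\end{equation}
with $\beta P=\int\ell$. Here $\ell(k)=\ln(1+e^{-\beta\varepsilon(k)})$, $\varepsilon$ is the dressed energy, and $e^{-c|\partial_k|}$ is the convolution with the Lorentzian kernel.

Let $M^2=-\mu+4c\rho_0$, with $\rho_0=\rho_0(M^2)$, and let $f=n_B(k^2+M^2)$. Denote the Hilbert transform by a tilde, $\tilde f(k)=\pi^{-1}{\rm P}\!\int dq\,f(q)/(k-q)$, so that $|\partial_k|f=\tilde f'$. We expand $y=4\beta c\rho_0+\sum_{i\ge1}c^iy_i$ and $\ell=\sum_{i\ge0}c^i\ell_i$. The transform of $kf$ is $k\tilde f-2\rho_0$, and that of $2f\tilde f$ is $\tilde f^2-f^2$. Starting from $\ell_0'=-2\beta kf$, iteration gives
\begin{align*}
y_1&=-2\beta k\tilde f,\qquad \ell_1=2\beta kf\tilde f,\\
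y_2&=\beta\,[k(\tilde f^2-f^2-f)]',\\
\ell_2&=-fy_2-\beta kf'\tilde f^2,\\
y_3&=|\partial_k|\ell_2+\tfrac12\ell_1''-\tfrac16|\partial_k|\ell_0'',\\
\ell_3&=-fy_3+f'\tilde fy_2+\tfrac13\beta(kf''-f')\tilde f^3.
\end{align*}
One finds $\int\ell_1=2\beta\rho_0^2$ and $\int\ell_2=\beta\int(f^3/3+f^2/2)$. Moving $|\partial_k|$ onto $f$ and integrating by parts,
\begin{align*}
T\!\int\!\ell_3=\int\Big\{&(f\tilde f)'[k(\tilde f^2-f^2-f)]'-\tfrac23f'\tilde f^3\\
&-kff''\tilde f-\tfrac13\tilde f'(kf)'\Big\}.
\end{align*}
The function $F=f+i\tilde f$ is analytic in the upper half plane and decays as $1/k$. Therefore $\int kF'^2=\int k[(F^2)']^2=0$, whose imaginary parts give $\int kf'\tilde f'=\int k(f\tilde f)'(\tilde f^2-f^2)'=0$. Further integrations by parts give
\begin{gather*}
\int(f\tilde f)'(\tilde f^2-f^2)=\tfrac23\int(f'\tilde f^3-f^3\tilde f'),\\
\int[(f\tilde f)'(kf)'+kff''\tilde f]=\int f^2\tilde f'.
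\end{gather*}
With $f_3=f(1+f)(1+2f)$, we obtain
\begin{equation}
P=P_{\rm HF}+\frac{c^2}6\int(f_3-f)-\frac{c^3}3\int f_3\tilde f'+O(c^4),
\label{eq.P}
\end{equation}
where $P_{\rm HF}=T\int\ell_0+2c\rho_0^2$ is the Hartree-Fock pressure.

We need the terms of Eq.~(\ref{eq.P}) that are not regular in $M^2$. Since $f_3=T^2\partial^2f/\partial(M^2)^2$ and $\beta\rho_0=1/(2M)+h(M^2)$, the $c^2$ term contributes to $\beta P$
\begin{equation}
\frac{u^2}{16M^5}-\frac{c^2}{12M}+\text{regular terms}.
\label{eq.P2}
\end{equation}
For the $c^3$ term we insert $f+\frac12=T\sum_l(k^2+M_l^2)^{-1}$, with $A=M^2$, and use Parseval's formula. With $\Sigma=M_l+M_{l'}$, its contribution to $\beta P$ is
\begin{align}
&-\frac{u^3}{24}\sum_{l,l'}\frac1{M_l^5M_{l'}}\left[\frac3{\Sigma^2}+\frac{6M_l}{\Sigma^3}+\frac{6M_l^2}{\Sigma^4}\right]\nonumber\\
&\quad=-\frac{5u^3}{64M^8}+\frac{u^3s_3}{4M^5}-\frac{5u^3s_5}{8M^3}+O(M^{-1}).
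\label{eq.P3}
\end{align}
The first term comes from $l=l'=0$, and the next two from $l=0$, $l'\neq0$.

The Hartree-Fock term is the stationary value over $Y$ of
\[
-\beta P_{\rm HF}=M+\Phi(M^2)-2uY^2,\qquad M^2=-\mu+4uY.
\]
We write $M$ as the stationary value of $1/(4x)+M^2x$ and eliminate $Y$. Then $-\beta P_{\rm HF}$ is the stationary value of $1/(4x)+W(x)$, where $dW/dx=M^2$ and $M^2=-\mu+4ux+4uh(M^2)$. Solving for $M^2$ and integrating,
\begin{align}
W={}&W(0)+A_0x-8u^3s_5x^3\nonumber\\
&+(2u+4u^2s_3-6u^2s_5A_0+8u^3s_3^2)x^2+\dots
\label{eq.W}
\end{align}

{\it Effective theory.} Up to regular terms, Eq.~(\ref{eq.Leff}) gives $-\beta P$ as the ground state energy of the associated oscillator. The $J^2$ term only adds a constant to it (Sec.~\ref{sec.transfer}). We expand around the best Gaussian state, for which $x=\langle X\rangle=1/(2M)$. This gives the stationary value of
\begin{equation}
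\frac1{4x}+rx+2Ux^2-24u^3s_5x^3,
\label{eq.gauss}
\end{equation}
plus the second and third order terms
\[
-2U^2\!\int\!dz\,D_0^4+\frac{40}3u^3\!\int\Pi_0^3=-\frac{U^2}{16M^5}+\frac{5u^3}{64M^8},
\]
where $\Pi_0=1/[M(k^2+4M^2)]$.

{\it Matching.} The terms in $s_5$ of Eqs.~(\ref{eq.gauss}) and~(\ref{eq.W}) differ by $-4u^2s_5x^2(A_0+4ux)$. To this order $A_0+4ux=M^2$, so the difference is a constant. Equating the two expressions of the pressure leaves
\begin{align}
&\frac{r_2+r_2'A_0}{2M}+\frac{u_2-4u^3s_3^2}{2M^2}-\frac{U^2-u^2}{16M^5}\nonumber\\
&\qquad=\frac{c^2}{12M}-\frac{u^3s_3}{4M^5}+\frac{5u^3s_5}{8M^3},
\end{align}
up to regular terms and to terms that Eq.~(\ref{eq.count}) places at order $\epsilon^7$ or beyond. The terms in $M^{-5}$ and $M^{-3}$ agree identically, which checks the one-loop potential. Order $u^2$ gives $r_2=c^2/6$ and $r_2'=0$. Order $u^3$ then gives $u_2=4u^3s_3^2$. These are Eqs.~(\ref{eq.r}) and~(\ref{eq.U}).

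{\it Independent check.} The two-loop $X^2$ term can also be computed directly, before the rescaling. It has three parts.

(i) The hard quartic vertex gives $u(2\,\delta h^2+|\alpha|^2)$, where $\delta h=2us_3X$ and $\alpha=-s_3B$ are the induced normal and anomalous densities. This equals $12u^3s_3^2X^2$.

(ii) Since $r_2'=0$, the diagram $I$ contains $(Z-1)AX$, which gives $4u(Z-1)X^2$.

(iii) The same diagram with one anomalous line gives $32u^3I_2X^2$, where $I_2=\sum\int dz\,D_{l_1}D_{l_3}(D_{l_2}*D_{-l_2})$. By symmetry the convolution may be replaced by $-D_{l_2}/M_2^2$, and the terms with a zero frequency cancel. Equation~(\ref{eq.identity}) then gives $I_2=-(S_1+S_2)/8$, so that $32u^3I_2=-2u(Z-1)-8u^3s_3^2$.

The total coefficient is $4u^3s_3^2+2u(Z-1)$. The rescaling removes the second term and leaves $u_2$. This checks both $u_2$ and $Z$.

\subsection{Transfer operator}
\label{sec.transfer}

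The last two terms of Eq.~(\ref{eq.Leff}) are of order $\epsilon^5$, and are needed only to first order. The potential of Eq.~(\ref{eq.K}) reproduces the sextic term up to $O(\epsilon^8)$ and is bounded from below.

The current $J$ is the conserved charge of the rotations of $\phi$. In the operator formalism it equals $\hat L/(2i)$, where $\hat L$ is the angular momentum. The $J^2$ term thus adds $-u^2s_5\hat L^2$ to $\hat K$, up to a constant. One can verify this for $U=0$: its self-energy $u^2s_5(k^2-r)/\sqrt r$ multiplies the correlation function by $1+u^2s_5|z|$.

The operator $\phi$ takes the ground state to the sector $\hat L=1$. The correlation function of the soft field is therefore $Z^{-1}\sum_j|\langle j|\phi|0\rangle|^2e^{-\kappa_j|z|}$, and
\begin{equation}
G_0(k)\simeq\sum_j\frac{w_j}{k^2+\kappa_j^2}.
\label{eq.G0}
\end{equation}
By Eq.~(\ref{eq.count}), the relative error is $O(\epsilon^7)$ for $|k|\lesssim\kappa$. For $\kappa\ll|k|\ll\sqrt T$, the largest omitted self-energy comes from the one-loop terms with four derivatives, and is of order $u^2\langle X\rangle k^4/T^{7/2}$. In both cases the error on $TG_0$ is of order $u^2\langle X\rangle/T^{5/2}\sim\epsilon^5$.

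\subsection{Large momenta and non-zero frequencies}
\label{sec.hard}

When $l\ne0$ or $|k|\gtrsim\sqrt T$, the mode $(k,l)$ is hard and sees $\phi$ as a slowly varying background. We invert Eq.~(\ref{eq.quad}), expand in $A-\langle A\rangle$ and in $B$, and average over $\phi$. With $E_\pm=E\pm i\omega_l$,
\begin{equation}
G_l(k)=\frac1{E_-}+\frac{16u^2\,{\rm Var}X}{E_-^3}+\frac{4u^2\langle X^2\rangle}{E_-^2E_+}+O\!\left(\frac{\epsilon^5}T\right).
\label{eq.Ghard}
\end{equation}
The first term contains the exact Hartree self-energy $4c\rho$, and the next two are $O(\epsilon^4/T)$. The remainder comes from one hard loop, with self-energy of order $u^2\langle X\rangle/T^{3/2}$. It decays faster than $\omega_l^{-2}$, so that its sum over $l$ converges. Gradients and cubic terms are $O(\epsilon^6/T)$.

We now show that one expression covers both Eq.~(\ref{eq.G0}) and Eq.~(\ref{eq.Ghard}). For a potential $V$, one has $[\hat K,\phi]=-\partial_{\bar\phi}$ and $[\hat K,[\hat K,\phi]]=\partial_{\bar\phi}V$. The usual energy-weighted sum rules then give
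\begin{align}
\sum_jw_j&=1+O(\epsilon^5),\nonumber\\
\sum_jw_j\kappa_j^2&=\Delta+O(\epsilon^3\kappa^2),\label{eq.rules}\\
\sum_jw_j(\kappa_j^2-\Delta)^2&=16u^2{\rm Var}X+4u^2\langle X^2\rangle+O(\epsilon^3\kappa^4).\nonumber
\end{align}
We used $\Delta=r+4u\langle X\rangle+O(\epsilon^3\kappa^2)$. Higher moments are finite and of their natural order in $\kappa$, because the ground state is smooth and decays rapidly. Hence, for a hard mode,
\begin{align}
\sum_j\frac{w_j}{k^2+\kappa_j^2-i\omega_l}={}&\frac1{E_-}+\frac{16u^2{\rm Var}X+4u^2\langle X^2\rangle}{E_-^3}\nonumber\\
&+O(\epsilon^5/T).
\label{eq.Gosc}
\end{align}
Since $b^2=4u^2\langle X^2\rangle[1+O(\epsilon)]$, Eq.~(\ref{eq.Ghard}) exceeds Eq.~(\ref{eq.Gosc}) by $b^2/(E_-^2E_+)-b^2/E_-^3$. Up to $O(b^4)$, this difference is
\begin{equation}
R_l=\frac{E_+}{E_+E_--b^2}-\frac{E_-}{E_-^2-b^2},
\label{eq.Rsum}
\end{equation}
which vanishes identically for $l=0$. Thus
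\begin{equation}
G_l(k)=\sum_j\frac{w_j}{k^2+\kappa_j^2-i\omega_l}+R_l+O(\epsilon^5/T)
\end{equation}
for every $k$ and $l$, soft or hard.

We insert this in Eq.~(\ref{eq.nG}). The first term gives the Bose distributions of Eq.~(\ref{eq.main}), and $T\sum_lR_l$ is Eq.~(\ref{eq.R}). The remainders add up to $O(\epsilon^5)$, including the one proportional to $\sum_jw_j-1$, which multiplies a sum $n_B(E)-T/E$ of order one at most. This gives Eq.~(\ref{eq.abs}), and Eq.~(\ref{eq.rel}) follows from $n\sim\epsilon^{-2}$ in the peak.

\section{Behaviour on both sides of the crossover}
\label{sec.sides}

\subsection{On the quasi-condensate side}

For $\kappa^2\ll\mu\lesssim T$, the oscillator is confined near the ring $X=\mu/(2u)$. Two levels dominate, each with weight $1/2$. The rotational level has $\kappa_1\simeq T/(4\rho)$, which gives the known width of the quasi-condensate peak. The first radial excitation has $\kappa_2^2\simeq2\mu$.

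Here $\Delta\simeq b\simeq\mu$. For $|k|\gg\kappa_1$, the two Bose distributions cancel those in Eq.~(\ref{eq.R}), and
\begin{equation}
n(k)\simeq\frac{k^2+\mu}{2\Omega}\coth\frac{\beta\Omega}2-\frac12,\quad\Omega^2=k^4+2\mu k^2.
\end{equation}
This is the Bogoliubov result~\cite{Mora}, for any ratio $\mu/T$. It is the reason for keeping all orders in $b$ in Eq.~(\ref{eq.Rsum}).

In the power counting, each hard loop still costs $t^{-1/2}$, but each power of $X$, $A_0$ or $\partial_z^2$ now costs $\theta$. The omitted terms of the Lagrangian have the relative size $t^{-1/2}\theta^2$. For the hard modes, the omitted loop contributes $u^2\langle X\rangle/T^{5/2}\sim t^{-1/2}\theta$ to $n(k)$. Soft fluctuations beyond the second moments contribute only $\theta^3u/\mu^{3/2}\sim t^{-1/2}\theta^{3/2}$. This gives Eq.~(\ref{eq.err}) on this side.

This regime also tests the $J^2$ term, to which the pressure is insensitive. At one loop the phase stiffness is $X+4u^2s_5X^2$, while Eq.~(\ref{eq.L1}) gives $\beta\rho=X+h(A)+s_5|B|^2/4$. With $A=|B|=\mu$, the density exceeds the stiffness by
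\begin{equation}
s_1+\tfrac12s_3\mu-\tfrac98s_5\mu^2.
\label{eq.normal}
\end{equation}
This must be the hard part of $\beta\rho_n$, where $\rho_n$ is Landau's normal density,
\[
\beta\rho_n=2\sum_l\int\frac{dk}{2\pi}\,k^2\,\frac{\Omega^2-\omega_l^2}{(\Omega^2+\omega_l^2)^2}.
\]
Expanded in $\mu$, a term with $l\ne0$ equals
\[
\frac1{2\sqrt{2|\omega_l|}}\left(1+\frac\mu{2|\omega_l|}-\frac{9\mu^2}{8\omega_l^2}+\dots\right).
\]
The sum over $l$, with its first term regularised as in $h$, is indeed Eq.~(\ref{eq.normal}).

\subsection{On the ideal Bose gas side}

For $\kappa^2\ll-\mu\lesssim T$, the oscillator is nearly harmonic, and $w_1\simeq1$. Because $h(A_0)$ is not truncated, $\kappa_1^2=A_0+2u/\sqrt{A_0}$ equals $\Delta$ to first order in $c$, for any $\mu/T$. Equation~(\ref{eq.main}) is therefore exact for the ideal gas and at first order in the interaction. It contains the whole degeneracy crossover, whose overlap with the quasi-condensation crossover is what limits the classical field theory~\cite{Jacqmin}.

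The omitted self-energies of the soft mode are of order $u^2\langle X\rangle E^2/T^{7/2}$ and $u^2E^2/T^4$. Since $\langle X\rangle\gtrsim T^{-1/2}$, they change $n(k)$ by at most $O(u^2\langle X\rangle/T^{5/2})=O(t^{-1/2}\theta)$. The same holds for the hard modes, by Sec.~\ref{sec.hard}. This completes the derivation of Eq.~(\ref{eq.err}).

\section{Conclusions and prospectives}
\label{sec.conclusions}

We have obtained the momentum distribution of the weakly interacting 1D Bose gas from the levels of one anharmonic oscillator, with no cutoff and no adjustable parameter. At the quasi-condensation crossover, the relative error on the peak is $t^{-7/6}$, compared with $t^{-1/6}$ for the classical field theory and $t^{-1/2}$ once the chemical potential is shifted. The same formula describes the peak, the $1/p^2$ wings, their cutoff at the thermal momentum and the $1/p^4$ tail.

The formula also explains why the last regime was not seen in Ref.~\cite{Jacqmin}. At the crossover, $R$ overtakes the Bose distributions only for $k^2\gtrsim\frac23T\ln t$. There $n(k)/n(0)$ is of order $1/t$, up to logarithms.

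Our checks are analytic, and we have not compared Eq.~(\ref{eq.main}) with QMC data. Such a comparison would measure the prefactors of the errors and tell how far down in $t$ the formula can serve for thermometry. The Lagrangian~(\ref{eq.Leff}) could also be used to compute quantum corrections to the two-body momentum correlations~\cite{Bouchoule}.

\begin{thebibliography}{99}
\bibitem{Tvalue} This is a Tornheim double sum. At fixed $l+l'=N$, the sum of $(ll')^{-1/2}$ has the expansion $\pi+2\zeta(\frac12)N^{-1/2}+\zeta(-\frac12)N^{-3/2}+\frac34\zeta(-\frac32)N^{-5/2}+\frac58\zeta(-\frac52)N^{-7/2}+\dots$ These terms are accurate to $10^{-4}$ already at $N=2$. Dividing by $N^2$ and summing over $N\ge2$ gives the quoted value.
\end{thebibliography}

\end{document}
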